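\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,mathtools,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\ext}[1]{[\![ #1 ]\!]}
\DeclareMathOperator{\lfp}{\mathbf{lfp}}
\DeclareMathOperator{\gfp}{\mathbf{gfp}}
\DeclareMathOperator{\Strat}{Strat}
\DeclareMathOperator{\WinStrat}{WinStrat}
\newcommand{\N}{\mathbb N}
\newcommand{\Ninf}{\mathbb N_\infty}
\newcommand{\K}{\mathbb K}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Tt}{\mathcal T}
\newcommand{\ta}{\mathbf a}
\newcommand{\tc}{\mathbf c}
\newcommand{\tr}{\mathbf r}
\newcommand{\ts}{\mathbf s}
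\newcommand{\tX}{\mathbf X}
\newcommand{\tY}{\mathbf Y}
\newcommand{\tZ}{\mathbf Z}
\newcommand{\Inf}{\bigsqcap}
\newcommand{\Sup}{\bigsqcup}
\newcommand{\win}{\mathsf{win}_0}
\newcommand{\ep}[1]{\#_E(#1)}

\begin{document}

\title[A Direct Proof of the Sum-of-Strategies Theorem]{Büchi Games, Round by Round:\\ A Direct Proof of the Sum-of-Strategies Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Büchi games, semiring semantics, absorptive semirings, fixed-point logic}

\begin{abstract}
The Sum-of-Strategies Theorem of Grädel, Lücking and Naaf concerns the fixed-point formula for the winning region of a Büchi game. It says that the value of this formula in any absorptive, fully continuous semiring is the sum of the values of the absorption-dominant winning strategies. The published proof is a reduction to a general theorem on model-checking games, which in turn rests on the theory of absorptive polynomials.

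We give a short proof that works directly in the given semiring and assumes only the lemmas of König and Dickson and the Knaster--Tarski theorem. The main step is to cap all edge multiplicities at a finite number. A single winning strategy, built greedily from the fixed point, then shows that the fixed point lies below the capped sum.
\end{abstract}

\maketitle

\section{Introduction}

In a Büchi game, two players move a token through a finite graph, and Player~0 tries to visit a set of target positions infinitely often (see \cite{GTW02} for background). Her winning region is defined by a formula $\win(x)$ of the fixed-point logic LFP, in which a least fixed point is nested inside a greatest one. Semiring semantics, which originates in database provenance \cite{GKT07} and was extended to LFP in \cite{DGNT21}, makes it possible to evaluate this formula when the edges carry values from a semiring. A strategy then has a value as well, namely the product of the edge values in its tree. Grädel, Lücking and Naaf \cite[Theorem~5.4]{GLN24} proved that the value of $\win(v)$ is the sum of the values of the absorption-dominant winning strategies from $v$. Their analysis of strategies in Büchi games is based on this \emph{Sum-of-Strategies Theorem}.

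The proof in \cite{GLN24} transforms the model-checking game of $\win(v)$ into a copy of the given game and then applies the sum-of-strategies theorem for LFP of Dannert, Grädel, Naaf and Tannen \cite[Theorem~23]{DGNT21}. Most of the work lies in the latter result, whose proof is in \cite[Section~6]{DGNT19}. It is first established for the semiring $\mathbb S^\infty[X]$ of absorptive polynomials and then transferred to other semirings by a universal property. In $\mathbb S^\infty[X]$, the stages of the fixed-point iteration are matched with truncations of strategies. For a greatest fixed point, different stages may be witnessed by unrelated strategies. One therefore describes the infimum of the stages by chains of monomials, and uses a combinatorial \emph{puzzle lemma} to assemble an infinite strategy from pieces of truncations. Naaf \cite{Naa21} also proceeds through $\mathbb S^\infty[X]$ and truncations in his treatment of a single greatest fixed point of a polynomial system.\footnote{Our comparison is with these proofs. We have not been able to consult the text of the dissertation \cite{Naa24}, which concerns the same area.}

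We shall prove the theorem of \cite{GLN24} in its full generality without model-checking games, polynomial semirings, fixed-point iterations or the puzzle lemma. The proof has three ingredients.

\smallskip\noindent\textbf{Rounds.}
A round is a finite piece of a strategy that stops one move after reaching a target. The inner fixed point is the sum of the values of all rounds. This is an instance of the familiar description of least solutions by finite trees \cite{EKL10,GT20}, and layers of rounds correspond to the truncations of \cite{DGNT19}. It follows at once that the sum of all winning strategies lies below the outer fixed point.

\smallskip\noindent\textbf{Thresholds.}
The converse inequality is the difficult one, and our contribution is the following argument for it. If the fixed point is not below some semiring element $t$, then Player~0 can choose round after round so that the value of what she has played is never below $t$. This gives a winning strategy, just as in the Boolean case, where $t=0$. We take for $t$ the sum over all winning strategies with all exponents capped at $k$. Every winning strategy falls below this threshold after finitely many rounds, so the fixed point must lie below it too. It remains to let $k$ tend to infinity.

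\smallskip\noindent\textbf{Dominance.}
An absorption-dominant strategy has to be minimal among \emph{all} strategies, including the losing ones. To restrict the sum to such strategies, one must know that a winning strategy can be minimised without becoming losing. This step is left implicit in \cite{GLN24}, and we obtain it by choosing rounds of least height.

\section{Games, Strategies and Rounds}

Throughout, $\Gg=(V,V_0,V_1,E,F)$ is a Büchi game. The finite set $V$ is partitioned into the positions $V_0$ of Player~0 and $V_1$ of Player~1, the edge relation $E\subseteq V\times V$ gives every position $v$ a non-empty set $vE$ of successors, and $F\subseteq V$ is the set of targets. As in \cite{GLN24}, strategies belong to Player~0 and are represented as trees. We write $\Ninf=\N\cup\{\infty\}$.

\begin{defi}
A \emph{partial strategy} from $v$ is a tree $\Tt$ of finite paths in $\Gg$, with the trivial path $v$ as its root, in which every node $\rho w$ that is not a leaf has as its children
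\begin{itemize}
\item exactly one path $\rho ww'$ with $w'\in wE$, if $w\in V_0$;
\item all paths $\rho ww'$ with $w'\in wE$, if $w\in V_1$.
\end{itemize}
A \emph{strategy} is a partial strategy without leaves. Its infinite branches are its \emph{plays}, and it is \emph{winning} if each of them visits $F$ infinitely often. The strategies from $v$ form the set $\Strat(v)$, and the winning ones form the set $\WinStrat(v)$.
\end{defi}

A node $\rho w$ is an \emph{occurrence} of the position $w$, and a node $\rho ww'$ is also an occurrence of the edge $ww'$. The \emph{edge profile} $\ep\Tt\in\Ninf^E$ lists the number of occurrences of each edge in $\Tt$. We regard the subtree at a node $\rho w$ as a partial strategy from $w$. In this sense, all subtrees of a winning strategy are winning strategies. Conversely, a partial strategy from $w$ can be attached at a leaf $\rho w$.

\begin{defi}
A \emph{round} from $v$ is a finite partial strategy from $v$ in which every branch visits $F$ and ends exactly one move after its first visit to $F$.
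\end{defi}

Thus a round from $v\in F$ has height one. A round from $v\notin F$ consists of a partial strategy of height one with a round attached at each leaf, and every such tree is a round. Moreover, \emph{every winning strategy begins with a round}: if we cut each play one move after its first visit to $F$, then the remaining tree is finitely branching and has no infinite branch, so it is finite by König's lemma.

\begin{exa}\label{ex:game}
Take the game from \cite[Example~3.2]{GLN24}, with $V=V_0=\{v,w\}$, $E=\{vv,vw,ww\}$ and $F=\{w\}$. The only round from $w$ takes the edge $ww$ once. A round from $v$ takes $vv$ finitely often, then $vw$, and then $ww$ once.
\end{exa}

\section{Dominant Winning Strategies}

We compare edge profiles, and all other tuples, componentwise.

\begin{defi}[\cite{GT20,GLN24}]
A strategy $\Ss'$ \emph{absorbs} a strategy $\Ss$, written $\Ss'\succeq\Ss$, if $\ep{\Ss'}\le\ep\Ss$. A strategy is \emph{absorption-dominant from $v$} if it belongs to $\Strat(v)$ and its profile is minimal among the profiles of all strategies in $\Strat(v)$.
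\end{defi}

We use Dickson's lemma \cite{Dic13} in the following form: \emph{for finite $J$, every set $M\subseteq\Ninf^J$ has finitely many minimal elements, and every element of $M$ lies above one of them.} This follows from the usual statement for $\N$ by grouping the tuples according to their sets of infinite entries.

In particular, every strategy is absorbed by an absorption-dominant one. We show that winning can be preserved in this step. The idea of playing positionally from positions that occur infinitely often is taken from \cite[Proposition~3.7]{GLN24}, and the heights below play the role of the usual attractor ranks.

\begin{prop}\label{prop:dominant}
Every $\Ss\in\WinStrat(v)$ is absorbed by a winning strategy that is absorption-dominant from $v$.
\end{prop}

\begin{proof}
Let $W$ be the set of positions and $I$ the set of edges that occur infinitely often in $\Ss$, so that $I\subseteq W\times W$. Beyond some depth, $\Ss$ uses only edges in $I$. Every $w\in W$ occurs beyond this depth, and the subtree there begins with a round. We can thus choose a round $\Rr_w$ of least height among the rounds from $w$ that use only edges in $I$.

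Let $D\subseteq I$ be the set of edges taken at the roots of these rounds. It contains one edge leaving each position in $W\cap V_0$ and all edges leaving $W\cap V_1$. If $ww'\in D$ and $w\notin F$, then the subtree of $\Rr_w$ at the node $ww'$ is a round, so $\Rr_{w'}$ has smaller height than $\Rr_w$. Hence every infinite path along $D$ visits $F$ infinitely often.

Let $\Ss'$ follow $\Ss$ until the play first reaches $W$, and follow $D$ from then on. All new occurrences are of edges in $I$, so $\Ss'\succeq\Ss$. Choose $\Ss''\succeq\Ss'$ absorption-dominant from $v$. Any play of $\Ss''$ repeats some edge infinitely often. This edge lies in $I$ because $\Ss''\succeq\Ss$, so the play reaches $W$. From there on it follows $D$, because $\Ss''$ uses only edges of $\Ss'$, and all edges of $\Ss'$ that start in $W$ belong to $D$. Thus $\Ss''$ is winning.
\end{proof}

\section{The Essentials of Semiring Semantics}

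\subsection{Semirings}

A commutative semiring $(\K,+,\cdot,0,1)$ is \emph{absorptive} if $a+ab=a$ for all $a,b\in\K$. It is then partially ordered by $a\le b\Leftrightarrow a+b=b$. In this order, $a+b$ is the supremum of $a$ and $b$, multiplication is monotone, $0$ is the least element and $1$ the greatest. The semiring is \emph{fully continuous} if the order is a complete lattice and the maps $x\mapsto a+x$ and $x\mapsto ax$ preserve suprema $\Sup$ and infima $\Inf$ of non-empty chains. From now on, $\K$ has both properties. Infinite sums are suprema, and $a^\infty\coloneqq\Inf_{n\in\N}a^n$.

For a finite tuple $\tc\in\K^J$ and $p\in\Ninf^J$, let $\tc^{p}\coloneqq\prod_{j\in J}c_j^{p_j}$. For $k\in\N$, we write $p\wedge k$ for the \emph{capped} tuple with entries $\min(p_j,k)$. The next lemma contains all the algebra we need. Its ingredients, including the approximation of infinite exponents by finite ones, also appear in the study of $\mathbb S^\infty[X]$ in \cite{DGNT19}.

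\begin{lem}\label{lem:monomials}
Let $J$ be finite, $\tc\in\K^J$, $p,q\in\Ninf^J$ and $M\subseteq\Ninf^J$.
\begin{enumerate}
\item If $p\le q$, then $\tc^q\le\tc^p$. Hence $\sum_{p\in M}\tc^p$ equals its finite subsum over the minimal elements of $M$.
\item $\tc^{p+q}=\tc^p\cdot\tc^q$.
\item $\sum_{p\in M}\tc^p=\Inf_{k\in\N}\sum_{p\in M}\tc^{p\wedge k}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from $1\ge c\ge c^2\ge\dots\ge c^\infty$ and Dickson's lemma. For descending sequences $(x_k)$, $(y_k)$ in $\K$ and $\circ\in\{+,\cdot\}$, continuity and monotonicity give
\[
  \Big(\Inf_i x_i\Big)\circ\Big(\Inf_j y_j\Big)=\Inf_i\Inf_j\,(x_i\circ y_j)=\Inf_k\,(x_k\circ y_k).
\]
So infima of descending sequences commute with finite sums and products. Since $c^n=\Inf_k c^{\min(n,k)}$ for all $n\in\Ninf$, we get $c^mc^n=\Inf_k c^{\min(m,k)+\min(n,k)}=c^{m+n}$, which proves (2). We also get (3) for finite $M$. The general case follows because, by (1), none of the sums in (3) changes when $M$ is replaced by the finite set of its minimal elements.
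\end{proof}

\subsection{Logic}

We recall the semantics of \cite{DGNT21} for formulae in negation normal form over the universe $V$. A \emph{$\K$-interpretation} $\pi$ gives a value in $\K$ to each instantiated literal, such as $Evw$ or $\neg Fv$. The value $\pi\ext\psi$ of a formula is computed by reading $\lor$ and $\exists$ as sums, and $\land$ and $\forall$ as products. A unary fixed-point variable ranges over $\K^V$. The body of a fixed-point formula thus defines a monotone map $f$ on the complete lattice $\K^V$, and $\lfp$ and $\gfp$ denote its least and greatest fixed points. The Knaster--Tarski theorem says that both exist, and that every $\tX$ with $\tX\le f(\tX)$ lies below the greatest one.

\section{From Fixed Points to Strategies}

\subsection{The Formula}

With implications translated as in \cite[Section~5.2]{GLN24}, the formula for the winning region is
\begin{align*}
 \win(x)&\coloneqq\big[\gfp Yy.\ [\lfp Zz.\ (Fz\land\vartheta(Y,z))\lor(\neg Fz\land\vartheta(Z,z))](y)\big](x),\\
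 \vartheta(X,z)&\coloneqq\big(V_0z\land\exists u\,(Ezu\land Xu)\big)\lor\big(V_1z\land\forall u\,(\neg Ezu\lor(Ezu\land Xu))\big).
\end{align*}
An interpretation $\pi$ is \emph{edge-tracking} if it takes arbitrary values $a_{vw}\coloneqq\pi(Evw)$ on the edges $vw\in E$ and maps every other literal to its truth value, $0$ or $1$, in $\Gg$. We fix such a $\pi$ and put $\ta=(a_e)_{e\in E}$. When $X$ is interpreted by $\tX\in\K^V$, the value of $\vartheta(X,v)$ is
\[
 \Theta_v(\tX)=\sum_{w\in vE}a_{vw}X_w\quad\text{for }v\in V_0,
 \qquad
 \Theta_v(\tX)=\prod_{w\in vE}a_{vw}X_w\quad\text{for }v\in V_1.
\]
For $\tY\in\K^V$, the inner fixed point is therefore the least solution $\tZ^*(\tY)$ of the system
\[
 Z_v=\Theta_v(\tY)\quad\text{for }v\in F,
 \qquad
 Z_v=\Theta_v(\tZ)\quad\text{for }v\notin F.
\]
Finally, $\pi\ext{\win(v)}=Y^*_v$, where $\tY^*$ is the greatest fixed point of the map $\tY\mapsto\tZ^*(\tY)$.

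\subsection{The Theorem}

The \emph{value} of a strategy $\Ss$ is $\pi\ext\Ss\coloneqq\ta^{\ep\Ss}$.

\begin{thm}[Sum of Strategies, \cite{GLN24}]\label{thm:main}
For every Büchi game $\Gg$, every position $v$, every absorptive, fully continuous semiring $\K$ and every edge-tracking $\K$-interpretation $\pi$,
\[
 \pi\ext{\win(v)}=\sum\big\{\pi\ext\Ss\;\big|\;\Ss\in\WinStrat(v)\text{ is absorption-dominant from }v\big\}.
\]
\end{thm}

\subsection{Proof of the Theorem}

We evaluate a finite partial strategy $\Tt$ at a tuple $\tY\in\K^V$ by giving each leaf $\rho w$ the value $Y_w$:
\[
 \Tt[\tY]\coloneqq\ta^{\ep\Tt}\cdot\prod_{\rho w\text{ leaf of }\Tt}Y_w.
\]

\begin{lem}\label{lem:rounds}
For all $\tY\in\K^V$ and $v\in V$, we have $Z^*_v(\tY)=\sum\{\Rr[\tY]\mid\Rr\text{ is a round from }v\}$, and this sum equals a finite subsum.
\end{lem}

\begin{proof}
Call the sum $r_v$. Its terms are monomials in the finitely many elements $a_e$ and $Y_w$, so it equals a finite subsum by Lemma~\ref{lem:monomials}(1). For $v\in F$, the rounds from $v$ are the partial strategies of height one, so $r_v=\Theta_v(\tY)$. For $v\notin F$, the values of the rounds from $v$ are precisely the elements
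\[
 a_{vw}\,\Rr_w[\tY]\ \text{ with }w\in vE\quad(\text{if }v\in V_0),
 \qquad
 \prod_{w\in vE}a_{vw}\,\Rr_w[\tY]\quad(\text{if }v\in V_1),
 \tag{$*$}
\]
where each $\Rr_w$ is a round from $w$. Each of these elements is at most $\Theta_v(\tr)$. Conversely, if we write each $r_w$ as a finite subsum and multiply out $\Theta_v(\tr)$, then all terms have the form $(*)$. Hence $r_v=\Theta_v(\tr)$, and $\tr$ solves the system.

If $\tZ$ is any solution, then $\Rr[\tY]\le Z_v$ for every round $\Rr$ from any position $v$, by induction on the height of $\Rr$. Indeed, $\Rr[\tY]\le\Theta_v(\tY)=Z_v$ for $v\in F$, while for $v\notin F$ we get $\Rr[\tY]\le\Theta_v(\tZ)=Z_v$ from $(*)$ and the induction hypothesis. So $\tr$ is the least solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each position $v$, let $s_v\coloneqq\sum\{\pi\ext\Ss\mid\Ss\in\WinStrat(v)\}$. By Proposition~\ref{prop:dominant} and Lemma~\ref{lem:monomials}(1), this equals the sum in the theorem. We have to show that $\ts=\tY^*$.

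\smallskip\noindent\textbf{The lower bound.}
A strategy $\Ss\in\WinStrat(v)$ consists of a round $\Rr$ with a winning strategy $\Ss_\ell$ attached at each of its finitely many leaves $\ell$. By Lemmas~\ref{lem:monomials}(2) and~\ref{lem:rounds},
\[
 \pi\ext\Ss=\ta^{\ep\Rr}\cdot\prod_\ell\pi\ext{\Ss_\ell}\le\Rr[\ts]\le Z^*_v(\ts).
\]
Thus $\ts\le\tZ^*(\ts)$, and $\ts\le\tY^*$ by the Knaster--Tarski theorem.

\smallskip\noindent\textbf{The upper bound.}
Fix $v\in V$ and $k\in\N$, and consider the threshold
\[
 t\coloneqq\sum\big\{\ta^{\ep\Ss\wedge k}\;\big|\;\Ss\in\WinStrat(v)\big\}.
\]
By Lemma~\ref{lem:monomials}(3), the infimum of these thresholds over all $k$ is $s_v$, so it suffices to prove $Y^*_v\le t$. Suppose that $Y^*_v\not\le t$. We construct finite partial strategies $\Tt_0\subseteq\Tt_1\subseteq\cdots$ from $v$ such that
\[
 \Tt_n[\tY^*]\not\le t\quad\text{for all }n.
\]
Let $\Tt_0$ consist of the root alone, so that $\Tt_0[\tY^*]=Y^*_v$. Given $\Tt_n$, replace the factor $Y^*_w=Z^*_w(\tY^*)$ of each leaf in $\Tt_n[\tY^*]$ by the finite sum from Lemma~\ref{lem:rounds}, and multiply out. This writes $\Tt_n[\tY^*]$ as a finite sum of terms $\Tt[\tY^*]$, where $\Tt$ arises from $\Tt_n$ by attaching a round at every leaf. As the sum is not below $t$, one of its terms is not below $t$. Let $\Tt_{n+1}$ be the corresponding tree.

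The union $\Ss=\bigcup_n\Tt_n$ has no leaves, and each of its plays runs through infinitely many consecutive rounds. Hence $\Ss\in\WinStrat(v)$. All entries of $\ep\Ss\wedge k$ are finite, so $\ep{\Tt_n}\ge\ep\Ss\wedge k$ for some $n$. But then
\[
 \Tt_n[\tY^*]\le\ta^{\ep{\Tt_n}}\le\ta^{\ep\Ss\wedge k}\le t,
\]
a contradiction.
\end{proof}

\begin{exa}
To see the purpose of the cap, evaluate the game of Example~\ref{ex:game} in the Viterbi semiring $([0,1],\max,\cdot,0,1)$, with $a_{vv}=a_{vw}=1$ and $a_{ww}=\frac12$. Then $s_v=0$, but $\ta^{\ep\Tt}>0$ for every finite partial strategy $\Tt$. So the last estimate of the proof is not available for the threshold $s_v$ itself. The capped threshold is $2^{-k}$, and every winning strategy reaches it after $k$ rounds.
\end{exa}

\section{Conclusion}

We have proved the Sum-of-Strategies Theorem by cutting winning strategies into rounds and by building one winning strategy from rounds. Since each tree in the construction extends the previous one, there are no unrelated truncations to reconcile. The only limit taken in the semiring is that of Lemma~\ref{lem:monomials}, which concerns a fixed finite sum of monomials and does not involve the game.

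That lemma is also the only place where continuity is used, and it needs it only for descending sequences. Theorem~\ref{thm:main} therefore holds in every absorptive commutative semiring whose order is a complete lattice and whose operations preserve infima of descending sequences. The proof does use that rounds are finite, which is a feature of the Büchi condition. We make no claim here about the more general theorem of \cite{DGNT21} for arbitrary LFP-formulae.

\end{document}
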